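\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\md}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Sharp fractional Sobolev inequality on H-type groups]
{A short proof of the sharp fractional Sobolev inequality on H-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35; 35R03; 22E25.}
\keywords{Sobolev inequality; H-type group; best constant; almost minimizer}

\begin{abstract}
Wang and Yang found the best constant in the Sobolev inequality for the
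conformally invariant fractional powers $\cL_s$ $(0<s<1)$ of the sublaplacian
on H-type groups. We prove their theorem without compact embeddings,
subcritical approximation or an existence theorem for minimizers.
The same argument identifies all extremal functions.
\end{abstract}

\maketitle

\section{Introduction}

For $0<s<n/2$, the best constant in the Euclidean Sobolev inequality
\begin{align*}
\|(-\Delta)^{s/2}u\|_{L^2(\R^n)}^2\geq C\|u\|_{L^{2n/(n-2s)}(\R^n)}^2
\end{align*}
is attained at $(1+|x|^2)^{-(n-2s)/2}$. Lieb \cite{lieb} proved this by
rearrangement, in the dual form of the Hardy--Littlewood--Sobolev inequality.

Rearrangement does not settle the corresponding problem on the Heisenberg group
$\mathbb H^n=\mathbb C^n\times\R$, which has homogeneous dimension $Q=2n+2$ and
homogeneous norm $(|z|^4+t^2)^{1/4}$. Jerison and Lee \cite{jl} treated the
sublaplacian itself, and Frank and Lieb \cite{fl1} covered all orders.

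\begin{theorem}[Frank--Lieb]\label{th1.1}
Let $0<\lambda<Q$ and $p=\frac{2Q}{2Q-\lambda}$. The quotient
\begin{align*}
\frac{1}{\|f\|_p\|g\|_p}\left|\int_{\mathbb H^n}\int_{\mathbb H^n}
\frac{f(\xi)\overline{g(\eta)}}{|\xi^{-1}\circ\eta|^{\lambda}}\md\xi\md\eta\right|
\end{align*}
is maximal at $f=g=((1+|z|^2)^2+t^2)^{-(2Q-\lambda)/4}$.
\end{theorem}

Their method (see also \cite{fl2}) starts from an optimizer, moves its center of
mass to the origin as in Hersch \cite{he}, and tests the second variation with
the coordinate functions of a sphere. It has been carried over to the
quaternionic and octonionic Heisenberg groups \cite{imv,clz1,clz2} and to other
conformally invariant problems \cite{ca,cm}. Producing the optimizer is a
substantial part of the work. Hang and Wang \cite{hw} shortened the proof by
using optimizers of subcritical problems, which exist thanks to a compact
embedding.

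On a general H-type group, the subcritical method was applied by Q.~Yang
\cite{qy} to the sublaplacian and by Wang and Yang \cite{wy} to its conformally
invariant fractional powers. For the sublaplacian, Z.~Yang \cite{zy} has since
classified the extremals. Starting from the sharp inequality, he also showed by
concentration compactness that centered minimizing sequences have convergent
subsequences.

The purpose of this note is to prove the theorem of Wang and Yang without
solving any minimization problem in a function space.

We fix the notation needed for the statement. In suitable coordinates
(see \cite{ka,bu}), an H-type group is $G=\R^{2n}\times\R^m$ with the product
\begin{align*}
(z,w)\circ(z',w')=\Big(z+z',\ \big(w_k+w_k'+\tfrac12\langle z,J_kz'\rangle\big)_{k=1}^m\Big),
\end{align*}
where $J_1,\dots,J_m$ are skew symmetric orthogonal matrices that anticommute
in pairs. Put
\begin{align*}
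|(z,w)|=\Big(\frac{|z|^4}{16}+|w|^2\Big)^{1/4},\qquad
Q=2n+2m,\qquad q=\frac{2Q}{Q-2s}>2 .
\end{align*}
Let $\cL=-\sum_{j=1}^{2n}X_j^2$, where $X_j$ is the left-invariant field equal
to $\partial/\partial z_j$ at the origin. For $0<s<1$ one defines
(see \cite{bfm,rt2})
\begin{align*}
\cL_s=2^s(-\Delta_w)^{s/2}\,
\frac{\Gamma\big(\frac12\cL(-\Delta_w)^{-1/2}+\frac{1+s}{2}\big)}
{\Gamma\big(\frac12\cL(-\Delta_w)^{-1/2}+\frac{1-s}{2}\big)},
\end{align*}
and $W^{s,2}(G)$ is the completion of $C_0^\infty(G)$ in the norm
$(\int_Gu\cL_su\md\xi)^{1/2}$. Functions are real valued; the complex case of
\eqref{1.1} below follows by adding the inequalities for the real and imaginary
parts.

\begin{theorem}[Wang--Yang]\label{th1.2}
Let $0<s<1$. Every $u\in W^{s,2}(G)$ satisfies
\begin{align}\label{1.1}
\int_Gu\cL_su\md\xi\geq S_{n,m,s}\Big(\int_G|u|^{q}\md\xi\Big)^{2/q},
\end{align}
where
\begin{align}\label{1.2}
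S_{n,m,s}=4^{s\frac{Q+2n}{Q}}\pi^{s\frac{2n+m}{Q}}
\frac{\Gamma(\frac{n+1+s}{2})\Gamma(\frac{n+m+s}{2})}
{\Gamma(\frac{n+1-s}{2})\Gamma(\frac{n+m-s}{2})}
\left(\frac{\Gamma(n+\frac m2)}{\Gamma(2n+m)}\right)^{2s/Q}.
\end{align}
Equality holds for
\begin{align}\label{1.3}
U=\Phi^{-\frac{Q-2s}{4}},\qquad
\Phi(z,w)=\Big(1+\frac{|z|^2}{4}\Big)^2+|w|^2 .
\end{align}
\end{theorem}

The idea is to use a second \emph{difference} at an almost minimizer instead of
the second variation at a minimizer. Let $\omega_j$ be the coordinates of the
Cayley transform. We apply the inequality, with its as yet unknown best
constant, to the functions $(1\pm t\omega_j)u$ and add. Since the multipliers
are bounded, the error is $O(t^3)$ uniformly in $u$. So we may let $u$ run
through a centered minimizing sequence \emph{before} sending $t$ to zero, and
this shows that the sequence approaches the line $\R U$.

In this way the following steps of \cite[Section 4]{wy} all disappear: the
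weighted subcritical inequalities, the Rellich--Kondrachov theorem and the
compact weighted embedding, the existence of subcritical minimizers, and their
convergence at the critical exponent. What we add is a maximization over
finitely many parameters and a Poincar\'e inequality that comes from a pointwise
bound. The only results we quote are the linear identities
\eqref{2.5}--\eqref{2.7} for $\cL_s$, on which \cite{wy} also rests.

Several ingredients are not ours, although we prove them here. The test
directions $u\omega_j$ are those of Frank and Lieb, and their H-type version is
from \cite{qy}. Lemma~\ref{lm3.1} is Wang and Yang's
\cite[Lemmas 3.1 and 4.4]{wy}, and goes back to the ground state
representations of \cite{fls,rt1}. Lemma~\ref{lm4.1} is the barycenter
construction of Douady and Earle \cite{de}, which Z.~Yang
\cite[Section 2]{zy} carried out on H-type groups; we need only an easy special
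case. That almost minimizers obey approximate optimality conditions is a
familiar principle \cite{ek,bp}. Our contribution is Lemma~\ref{lm4.2} and its
combination with Lemma~\ref{lm3.2}.

The proof also gives the cases of equality, which are not determined in
\cite{wy}. This is the fractional counterpart of the classification in
\cite{zy}.

\begin{theorem}\label{th1.3}
Let $0<s<1$. A function $u\in W^{s,2}(G)$ gives equality in \eqref{1.1} if and
only if $u(\xi)=c\,U(\delta_\mu(\zeta\circ\xi))$ for some $c\in\R$, $\mu>0$ and
$\zeta\in G$, where $\delta_\mu(z,w)=(\mu z,\mu^2w)$.
\end{theorem}

Section 2 collects standard facts about $G$ and $\cL_s$. Section 3 contains the
ground state representation and the Poincar\'e inequality. Theorems \ref{th1.2}
and \ref{th1.3} are proved in Sections 4 and 5.

\section{Notations and preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(G)$ with respect to Lebesgue
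measure, which is invariant under left and right translations. We use freely
that $\xi^{-1}=-\xi$, that $|\xi\circ\eta|\leq C(|\xi|+|\eta|)$, and that
$\delta_\mu$ is an automorphism with Jacobian $\mu^Q$.

\subsection{Translations, dilations and the Cayley transform}
The operators
\begin{align*}
T_{\mu,\zeta}u(\xi)=\mu^{Q/q}u(\delta_\mu(\zeta\circ\xi)),\qquad \mu>0,\ \zeta\in G,
\end{align*}
form a group $\cT$ of isometries of $L^q(G)$. Since
$\Phi=1+\frac12|z|^2+|\xi|^4$ at $\xi=(z,w)$ and $U=\Phi^{-Q/(2q)}$, we have
\begin{align}\label{2.1}
\big(T_{\mu,\zeta}U(\xi)\big)^{-2q/Q}
=\mu^{-2}\Phi(\delta_\mu(\zeta\circ\xi))\geq\mu^{-2}+\mu^2|\zeta\circ\xi|^4 .
\end{align}

Put $D=2n+m+1$. Let $e_1,\dots,e_{D-1}$ be the standard basis of
$\R^{2n}\times\R^m$, and consider the one-parameter subgroups
$T^j_t=T_{1,te_j}$ for $j<D$ and $T^D_t=T_{e^{t/2},0}$. Differentiating the
middle term of \eqref{2.1} gives
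\begin{align}\label{2.2}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}T^j_tU=-\frac{Q}{2q}\,U\omega_j,
\qquad j=1,\dots,D,
\end{align}
where, with $r=|z|^2/4$ and $J_w=\sum_kw_kJ_k$,
\begin{align*}
\omega=(\omega_1,\dots,\omega_D)=\frac1\Phi\Big((1+r)z+J_wz,\ 2w,\ |\xi|^4-1\Big).
\end{align*}
The vector $J_wz$ is orthogonal to $z$ and has length $|w||z|$, so
$|(1+r)z+J_wz|^2=4r\Phi$. Also
$4|w|^2+(|\xi|^4-1)^2=(1+|\xi|^4)^2-4r^2=\Phi^2-4r\Phi$. Hence
\begin{align}\label{2.3}
\sum_{j=1}^D\omega_j^2=1 .
\end{align}
We shall also need the total mass of $U^q=\Phi^{-Q/2}$. Rescaling $w$ by $1+r$
and then $z$ by $2$ leaves two beta integrals:
\begin{align}\label{2.4}
V:=\int_GU^q\md\xi
=4^n\int_{\R^{2n}}\frac{\mathrm dz}{(1+|z|^2)^{2n+m}}
\int_{\R^m}\frac{\mathrm dw}{(1+|w|^2)^{n+m}}
=4^n\pi^{n+\frac m2}\frac{\Gamma(n+\frac m2)}{\Gamma(2n+m)} .
\end{align}

\subsection{The energy form of $\cL_s$}
Let $K_t=t^{-Q/2}K\circ\delta_{t^{-1/2}}$, where $K$ is the even Schwartz
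function
\begin{align*}
K(z,w)=\frac{2^m}{(4\pi)^{n+m}}\int_{\R^m}e^{-i\langle w,\lambda\rangle}
\Big(\frac{|\lambda|}{\sinh|\lambda|}\Big)^{n+1+s}
e^{-\frac{|z|^2}{4}\frac{|\lambda|}{\tanh|\lambda|}}\md\lambda .
\end{align*}
We quote three identities. For $g\in C_0^\infty(G)$ and for $g=U$,
\begin{align}\label{2.5}
\cL_sg(\xi)=\frac{s}{\Gamma(1-s)}\int_0^\infty\int_G
\big(g(\xi)-g(\xi\circ\eta)\big)K_t(\eta)\md\eta\,\frac{\mathrm dt}{t^{1+s}}
\end{align}
(see \cite{rt2} and \cite[Section 3]{gt2}). There is a constant $a>0$ such that
\begin{align}\label{2.6}
\frac{s}{\Gamma(1-s)}\int_0^\infty K_t(\eta)\frac{\mathrm dt}{t^{1+s}}
=\frac{2a}{|\eta|^{Q+2s}}
\end{align}
(see \cite[Theorem 1.4]{gt1} or \cite[Theorem A]{gt2}). Finally, with $\cL_s$
given by \eqref{2.5},
\begin{align}\label{2.7}
\cL_sU=NU^{q-1},\qquad
N=4^s\frac{\Gamma(\frac{n+1+s}{2})\Gamma(\frac{n+m+s}{2})}
{\Gamma(\frac{n+1-s}{2})\Gamma(\frac{n+m-s}{2})}
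\end{align}
(see \cite[(1.13)]{gt2} with $y=2$, and the earlier \cite{ch} and
\cite[Theorem 3.7]{rt2}).

Set $\kappa(\xi,\eta)=a|\eta^{-1}\circ\xi|^{-Q-2s}$ and
\begin{align*}
\cE(u,v)=\int_G\int_G\big(u(\xi)-u(\eta)\big)\big(v(\xi)-v(\eta)\big)
\kappa(\xi,\eta)\md\xi\md\eta,\qquad \cE(u)=\cE(u,u).
\end{align*}
A change of variables shows that $\cE$ is invariant under $\cT$. If $g$ is
smooth and bounded, then locally uniformly in $\xi$,
\begin{equation}\label{2.8}
\begin{split}
g(\xi)-g(\xi\circ\eta)&=O(\min\{1,|\eta|\}),\\
2g(\xi)-g(\xi\circ\eta)-g(\xi\circ\eta^{-1})&=O(\min\{1,|\eta|^2\}).
\end{split}
\end{equation}
In particular $\cE(\phi,g)$ converges absolutely for $\phi\in C_0^\infty(G)$.

As $K_t$ is even, the first difference in \eqref{2.5} can be replaced by half
the second difference. The integral is then absolutely convergent, because
$\int_0^\infty|K_t(\eta)|t^{-1-s}\md t\leq C|\eta|^{-Q-2s}$, and \eqref{2.6}
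gives
\begin{align*}
\cL_sg(\xi)=a\int_G
\frac{2g(\xi)-g(\xi\circ\eta)-g(\xi\circ\eta^{-1})}{|\eta|^{Q+2s}}\md\eta .
\end{align*}
Multiply by $\phi(\xi)$, integrate, and substitute $\xi\mapsto\xi\circ\eta$ in
the part containing $g(\xi)-g(\xi\circ\eta^{-1})$. The result is
$\int_G\phi\,\cL_sg\md\xi=\cE(\phi,g)$. Thus $\cE(u)$ is the left side of
\eqref{1.1}, and for all $\phi\in C_0^\infty(G)$,
\begin{align}\label{2.9}
\cE(\phi,U)=N\int_G\phi\,U^{q-1}\md\xi .
\end{align}
By invariance, \eqref{2.9} remains true with $T^j_tU$ in place of $U$. The
derivative $\partial_tT^j_tU=-\frac{Q}{2q}T^j_t(U\omega_j)$ is smooth in
$(t,\xi)$ and bounded for $|t|\leq1$, so \eqref{2.8} allows us to differentiate
under the integral signs. At $t=0$ we get
\begin{align}\label{2.10}
\cE(\phi,U\omega_j)=(q-1)N\int_G\phi\,U^{q-1}\omega_j\md\xi,\qquad j=1,\dots,D.
\end{align}

\subsection{The space $W^{s,2}(G)$}
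Denote the best constant by
\begin{align*}
S=\inf\big\{\cE(u):u\in C_0^\infty(G),\ \|u\|_q=1\big\}.
\end{align*}
It is known that $S>0$ (see \cite{ks}). For completeness we recall a short
averaging proof, a variant of Hedberg's argument \cite{hed} that to our
recollection is due to Brezis in $\R^n$.

\begin{lemma}\label{lm2.1}
We have $S>0$. The space $W^{s,2}(G)$ is a subspace of $L^q(G)$ with norm
$\cE(\cdot)^{1/2}$. It contains $U$, and $\cE(U)=NV$.
\end{lemma}

\begin{proof}
Let $u\in C_0^\infty(G)$, $\|u\|_q=1$, and
$h(\xi)^2=\int_G(u(\xi)-u(\eta))^2\kappa(\xi,\eta)\md\eta$. Averaging
$|u(\xi)|\leq|u(\xi)-u(\eta)|+|u(\eta)|$ over $|\eta^{-1}\circ\xi|<\rho$ and
using H\"older's inequality, we find
\begin{align*}
|u(\xi)|\leq C\rho^sh(\xi)+C\rho^{-Q/q}.
\end{align*}
Where $u(\xi)\neq0$, choose $\rho$ so that the last term is $|u(\xi)|/2$. Since
$1+sq/Q=q/2$, this yields $|u|^q\leq C'h^2$, and integration gives
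$1\leq C'\cE(u)$. So $S>0$. A Cauchy sequence for $\cE$ therefore converges in
$L^q(G)$, and passing to an almost everywhere convergent subsequence shows that
the norm of its limit is given by $\cE$.

Take $\chi\in C_0^\infty(G)$ equal to $1$ near the origin, and write
$U=\chi U+\sum_{k\geq1}U_k$ with
$U_k=(\chi\circ\delta_{2^{-k}}-\chi\circ\delta_{2^{1-k}})U$. The functions
\begin{align*}
2^{kQ/q}\,T_{2^k,0}U_k=(\chi-\chi\circ\delta_2)
\big((4^{-k}+r)^2+|w|^2\big)^{-Q/(2q)}
\end{align*}
are supported in one compact set and are bounded in $C^1$, so their energies
are bounded. Hence $\cE(U_k)^{1/2}\leq C2^{-kQ/q}$ and $U\in W^{s,2}(G)$. By
continuity we may now take $\phi=U$ in \eqref{2.9}.
\end{proof}

\section{Ground state representation and a Poincar\'e inequality}

For $u\in C_0^\infty(G)$ we write $f=u/U$ and
\begin{align*}
\cH(u)=\int_G\int_G\big(f(\xi)-f(\eta)\big)^2U(\xi)U(\eta)\,
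\kappa(\xi,\eta)\md\xi\md\eta\geq0 .
\end{align*}

\begin{lemma}\label{lm3.1}
For $u\in C_0^\infty(G)$,
\begin{align}
\cE(u)&=N\int_Gf^2U^q\md\xi+\cH(u),\label{3.1}\\
\sum_{j=1}^D\cE(u\omega_j)&\leq(q-1)\cE(u)-(q-2)\cH(u).\label{3.2}
\end{align}
\end{lemma}

\begin{proof}
The algebraic identity
$(x\alpha-y\beta)^2=(x^2\alpha-y^2\beta)(\alpha-\beta)+(x-y)^2\alpha\beta$
shows that, for every smooth bounded $g$,
\begin{align*}
\cE(fg)=\cE(f^2g,g)+\int_G\int_G\big(f(\xi)-f(\eta)\big)^2g(\xi)g(\eta)\,
\kappa(\xi,\eta)\md\xi\md\eta .
\end{align*}
With $g=U$ and \eqref{2.9}, this is \eqref{3.1}. Now take $g=U\omega_j$, use
\eqref{2.10} and sum over $j$. By \eqref{2.3} we have
$\langle\omega(\xi),\omega(\eta)\rangle\leq1$, and so
\begin{align*}
\sum_{j=1}^D\cE(u\omega_j)\leq(q-1)N\int_Gf^2U^q\md\xi+\cH(u).
\end{align*}
Eliminating the integral by \eqref{3.1} gives \eqref{3.2}.
\end{proof}

The remainder $\cH$ controls the distance to the line $\R U$.

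\begin{lemma}\label{lm3.2}
There is $C=C(G,s)$ such that for $u\in C_0^\infty(G)$ and
$c=V^{-1}\int_GfU^q\md\xi$,
\begin{align*}
\cE(u-cU)\leq C\,\cH(u).
\end{align*}
\end{lemma}

\begin{proof}
Since $\Phi(\xi)\geq\max\{1,|\xi|^4\}$, we have
$|\eta^{-1}\circ\xi|\leq C\Phi(\xi)^{1/4}\Phi(\eta)^{1/4}$. Therefore
$U(\xi)U(\eta)\kappa(\xi,\eta)\geq b\,U(\xi)^qU(\eta)^q$ for some $b>0$, and
\begin{align*}
\cH(u)\geq b\int_G\int_G\big(f(\xi)-f(\eta)\big)^2U(\xi)^qU(\eta)^q\md\xi\md\eta
=2bV\int_G(f-c)^2U^q\md\xi .
\end{align*}
On the other hand, $\cE(u,U)=NVc$ by \eqref{2.9}, and $\cE(U)=NV$. Thus
\eqref{3.1} gives
\begin{align*}
\cE(u-cU)=\cE(u)-NVc^2=\cH(u)+N\int_G(f-c)^2U^q\md\xi
\leq\Big(1+\frac{N}{2bV}\Big)\cH(u).
\end{align*}
This is the assertion.
\end{proof}

\section{Proof of Theorem \ref{th1.2}}

We call $u\in C_0^\infty(G)$ \emph{centered} if
\begin{align}\label{4.1}
\|u\|_q=1\qquad\text{and}\qquad\int_G|u|^q\omega_j\md\xi=0,\quad j=1,\dots,D.
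\end{align}

\begin{lemma}\label{lm4.1}
If $u\in C_0^\infty(G)$ and $\|u\|_q=1$, then $T_0^{-1}u$ is centered for some
$T_0\in\cT$.
\end{lemma}

\begin{proof}
The function $F(T)=\int_G|u|^q\log(TU)\md\xi$ is continuous in the parameters
of $T=T_{\mu,\zeta}$. By \eqref{2.1},
\begin{align*}
-\frac{2q}{Q}F(T_{\mu,\zeta})\geq\max\big\{-2\log\mu,\ 2\log\mu+4\ell(\zeta)\big\},
\qquad\ell(\zeta)=\int_G|u|^q\log|\zeta\circ\xi|\md\xi .
\end{align*}
Here $\ell$ is bounded below, because $u$ is bounded and $\log|\cdot|$ is
locally integrable. Also $\ell(\zeta)\to\infty$ as $|\zeta|\to\infty$, because
$u$ has compact support. So a lower bound for $F$ confines $(\mu,\zeta)$ to a
compact subset of $(0,\infty)\times G$, and $F$ has a maximum point
$T_0=T_{\mu_0,\zeta_0}$.

Let $v=T_0^{-1}u$. A change of variables gives
\begin{align*}
F(T_0T^j_t)=\int_G|v|^q\log(T^j_tU)\md\xi+\frac Qq\log\mu_0 .
\end{align*}
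The derivative at $t=0$ vanishes, which by \eqref{2.2} means that $v$ is
centered.
\end{proof}

The next estimate is the main step.

\begin{lemma}\label{lm4.2}
There is $C=C(G,s)$ such that for every centered $u$ and every
$0<t\leq\frac12$,
\begin{align}\label{4.2}
(q-2)\,\cH(u)\leq\Big(\frac{D}{t^2}+q-1\Big)\big(\cE(u)-S\big)+Ct .
\end{align}
\end{lemma}

\begin{proof}
Put $m_j=\int_G|u|^q\omega_j^2\md\xi$, so that $\sum_jm_j=1$, and let
\begin{align*}
\psi_j(t)=\int_G(1+t\omega_j)^q|u|^q\md\xi,\qquad|t|\leq\tfrac12 .
\end{align*}
Since $|\omega_j|\leq1$ and $\|u\|_q=1$, we have $\psi_j\geq2^{-q}$, and
$\psi_j$ and its first three derivatives are bounded in terms of $q$ alone.
By \eqref{4.1},
\begin{align*}
\psi_j(0)=1,\qquad\psi_j'(0)=0,\qquad\psi_j''(0)=q(q-1)m_j .
\end{align*}
Taylor's formula for $\psi_j^{2/q}$ therefore gives, for $0<t\leq\frac12$,
\begin{align*}
\|(1\pm t\omega_j)u\|_q^2\geq1+(q-1)m_jt^2-C_qt^3,
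\end{align*}
with $C_q$ depending only on $q$. Apply the definition of $S$ to the two
functions $(1\pm t\omega_j)u\in C_0^\infty(G)$ and take the average. The cross
terms cancel, and
\begin{align*}
\cE(u)+t^2\cE(u\omega_j)\geq S\big(1+(q-1)m_jt^2-C_qt^3\big).
\end{align*}
Summing over $j$ and using \eqref{3.2}, we obtain
\begin{align*}
D\,\cE(u)+t^2\big((q-1)\cE(u)-(q-2)\cH(u)\big)
\geq S\big(D+(q-1)t^2-DC_qt^3\big).
\end{align*}
This is \eqref{4.2} with $C=SDC_q$.
\end{proof}

\medskip

\textbf{Proof of Theorem \ref{th1.2}.}
Choose $u_k\in C_0^\infty(G)$ with $\|u_k\|_q=1$ and $\cE(u_k)\to S$. By
Lemma~\ref{lm4.1} and the invariance of $\cE$, we may assume that each $u_k$ is
centered. Letting first $k\to\infty$ and then $t\to0$ in \eqref{4.2}, we get
$\cH(u_k)\to0$. Lemma~\ref{lm3.2} provides $c_k\in\R$ with
$\cE(u_k-c_kU)\to0$, and since $S>0$,
\begin{align}\label{4.3}
\|u_k-c_kU\|_q\to0 .
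\end{align}
It follows that $c_k^2\,\cE(U)\to S$ and $c_k^2\|U\|_q^2\to1$. Hence
\begin{align*}
S=\frac{\cE(U)}{\|U\|_q^2}=NV^{2s/Q}=S_{n,m,s},
\end{align*}
by Lemma~\ref{lm2.1}, \eqref{2.4} and \eqref{2.7}. The inequality
$\cE(u)\geq S\|u\|_q^2$ passes from $C_0^\infty(G)$ to $W^{s,2}(G)$ by density,
and the last display says that $U$ gives equality.\qed

\begin{remark}
Wang and Yang \cite{wy} deduce sharp Hardy--Littlewood--Sobolev, logarithmic
Sobolev and trace inequalities on $G$ from Theorem~\ref{th1.2}. We have nothing
to add to those deductions.
\end{remark}

\section{Proof of Theorem \ref{th1.3}}

The functions $c\,T_{\mu,\zeta}U$ give equality by invariance. Conversely, let
$u$ give equality, with $\|u\|_q=1$. Choose $v_k\in C_0^\infty(G)$ with
$\|v_k\|_q=1$ and $v_k\to u$ in $W^{s,2}(G)$, and choose
$T_k=T_{\mu_k,\zeta_k}$ so that $u_k=T_k^{-1}v_k$ is centered. Then
$\cE(u_k)\to S$, so \eqref{4.3} applies and $c_kT_kU\to u$ in $L^q(G)$, with
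$|c_k|\to\|U\|_q^{-1}$. Along a subsequence, $c_k\to c\neq0$ and the
convergence holds almost everywhere.

Pick two distinct points $\xi_1,\xi_2$ at which the limit exists and is not
zero. By \eqref{2.1}, the sequences $\mu_k^{-1}$ and
$\mu_k^{1/2}|\zeta_k\circ\xi_i|$, $i=1,2$, are bounded. So $\zeta_k$ is
bounded, and so is $\mu_k$, because
\begin{align*}
0<|\xi_1^{-1}\circ\xi_2|\leq C\big(|\zeta_k\circ\xi_1|+|\zeta_k\circ\xi_2|\big)
\leq C'\mu_k^{-1/2}.
\end{align*}
A further subsequence of $(\mu_k,\zeta_k)$ converges to some
$(\mu,\zeta)\in(0,\infty)\times G$, and then $u=c\,T_{\mu,\zeta}U$ almost
everywhere.\qed

\end{document}
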